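\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Nz}{\mathbb{Z}_{\geq 0}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\RD}{\mathrm{dim}_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\ov}{\overline}

\title[Rokhlin dimension on AF algebras]{Values of Rokhlin dimension for actions on AF algebras}
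\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rokhlin dimension with commuting towers of an action of a finite group on an AF algebra is even or infinite. There is no other restriction: one simple unital AF algebra with unique trace carries actions of every nontrivial finite group with every even value. We also construct one simple unital AH algebra with no dimension growth and unique trace on which every nontrivial compact Lie group attains every value.
\end{abstract}

\maketitle

\section{Introduction}

Hirshberg, Winter, and Zacharias defined Rokhlin dimension in \cite{HWZ} by allowing several towers of positive contractions where the Rokhlin property asks for one tower of projections. Gardella extended the definition to compact groups (\cite{Gar}). This paper is about the version in which the towers are required to commute, written $\RD$, and about the values which it takes. For compact Lie groups, finiteness of $\RD$ is already a strong $K$-theoretic restriction (\cite{HP15}). For instance, a compact Lie group of positive dimension has no action on a unital AF algebra for which $\RD$ is finite (\cite[Section 4]{Gar}).

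Finite groups do have such actions, and not only with value zero. Example 4.28 of \cite{GHS} is an action of $\Z_2$ on a simple AF algebra with value $2$. The value $1$ is ruled out there by showing that it would make the $K$-theory of the crossed product torsion free. It is also ruled out for actions of $\Z_2$ on unital algebras which absorb the $2^{\infty}$ UHF algebra (\cite[Theorem 4.34]{GHS}). Hirshberg and Phillips proved that every nontrivial finite group has actions on simple AF algebras with unique trace for which $\RD$ is finite and as large as desired (\cite[Theorem 3.3]{HP}). They did not determine the values. Their best estimate, for $\Z_2$, gives for each $m$ an action with value between $m$ and $2m+2$ (\cite[Proposition 3.4]{HP}). On simple AH algebras with no dimension growth, they obtained arbitrarily large finite values for connected compact Lie groups, and all values for compact Lie groups of the form $S^1 \times G$ (\cite[Propositions 3.8 and 4.7]{HP}). On commutative algebras they obtained all values (\cite[Section 5]{HP}). (Actions of $\Z$ behave differently: by \cite{Vai}, only $0$, $1$, $2$, and $\infty$ are possible.)

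We determine exactly which values occur on AF algebras. Write $\Val(A,G)$ for the set of values of $\RD(\af)$ as $\af$ runs through the actions of $G$ on $A$. Our main result, Theorem~\ref{T_Even}, is that
\begin{equation}\label{Eq_Main}
\Val(A,G) \subseteq \{0,2,4,6,\ldots\} \cup \{\infty\}
\end{equation}
for every finite group $G$ and every AF algebra $A$. The algebra need not be simple or unital, and the actions need not respect any direct limit decomposition. In Theorem~\ref{T_AF} we construct a simple unital AF algebra $A$ with unique trace for which (\ref{Eq_Main}) is an equality for all nontrivial finite groups $G$. The parity restriction does not extend to AH algebras of real rank zero. Theorem~\ref{T_AH} gives such an algebra, simple and with unique trace, on which every nontrivial compact Lie group attains every value. After Question 1.1 of \cite{HP}, it is asked whether the finite values for a given algebra and group can form an infinite proper subset of $\Nz$, and whether for a finite group they can exhaust $\Nz$. Thus both answers are yes.

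The reason for (\ref{Eq_Main}) is as follows. An action has $\RD \leq d$ when the functions on a certain $d$-dimensional free $G$-complex map equivariantly to the central sequence algebra. For an AF algebra, all corners of the central sequence algebra have trivial $K_1$-group, so for odd $d$ the top dimensional cells carry no $K$-theoretic information. We change the homomorphism so that it misses these cells. To do so we add many point evaluations and apply Dadarlat's stable uniqueness theorem (\cite{Dad}), a device familiar from the classification program. Room for the point evaluations is provided by a tower of projections with small remainder, which we construct using real rank zero.

Our results are confined to Lie groups, and they do not give $\Val(A,G)$ for each individual AF algebra. This leaves the following questions.

\begin{qst}
Can an action of an infinite profinite group on an AF algebra have odd Rokhlin dimension with commuting towers?
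\end{qst}

\begin{qst}
Let $G$ be a finite group. Which sets have the form $\Val(A,G)$ for a simple AF algebra $A$?
\end{qst}

Section~\ref{Sec_Prelim} fixes notation, states the results we quote, and treats central sequences in AF algebras. The towers are constructed in Section~\ref{Sec_Towers}, and (\ref{Eq_Main}) is proved in Section~\ref{Sec_Odd}. The examples are in Section~\ref{Sec_Exs}.

\section{Preliminaries and results used in the proofs}\label{Sec_Prelim}

Finite groups count as compact Lie groups. Actions are point-norm continuous, ideals are closed and two sided, and AF algebras are separable. A group acting on a compact space $X$ acts on $C(X)$ by $(g \cdot f)(x) = f(g^{-1}x)$. We write $R(G)$ for the representation ring, $I(G)$ for its augmentation ideal, and $\precsim$ for Murray--von Neumann subequivalence.

For a separable $C^*$-algebra $A$, set $A_{\infty} = l^{\infty}(A)/c_0(A)$, and let
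\[
F_{\infty}(A) = (A_{\infty} \cap A')/\mathrm{Ann}(A)
\]
be the central sequence algebra of \cite{Kir}. It is unital, and its unit is represented by any sequential approximate identity. An action $\af$ of $G$ on $A$ induces an action on $F_{\infty}(A)$, also called $\af$, and $F_{\infty}^{(\af)}(A)$ is the part on which this action is continuous. If $X$ is a compact metrizable free $G$-space, then $\af$ has the \emph{$X$-Rokhlin property} (\cite{HP15}) when there is a unital equivariant homomorphism $C(X) \to F_{\infty}^{(\af)}(A)$. If there is an equivariant map $X \to Y$, then the $X$-Rokhlin property implies the $Y$-Rokhlin property.

Points of the join $G^{\star (d+1)}$ of $d+1$ copies of $G$ are written as formal sums $\sum_{i=0}^d t_i g_i$, with $t_i \geq 0$, $\sum_i t_i = 1$, and $g_i$ in the $i$-th copy of $G$. The group acts by left translation in each copy. The following can serve as the definition of $\RD$; see \cite[Lemma 4.3]{Sza} and \cite[Lemma 2.5]{HP}.

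\begin{lem}\label{L_Join}
Let $\af$ be an action of a compact Lie group $G$ on a separable $C^*$-algebra. Then $\RD(\af) \leq d$ exactly when $\af$ has the $G^{\star (d+1)}$-Rokhlin property.
\end{lem}

For finite $G$, the space $G^{\star(d+1)}$ is a $d$-dimensional simplicial complex whose simplices are permuted freely by $G$. It is homotopy equivalent to a wedge of $d$-spheres, so it is $(d-1)$-connected. (We take $(-1)$-connected to mean nonempty.) If $H$ is a finite group, a free $H$-CW complex of dimension at most $n$ maps equivariantly to every $(n-1)$-connected $H$-space, by extension over one orbit of cells at a time. We use this fact repeatedly.

The next lemma records two standard reindexing arguments.

\begin{lem}\label{L_Reindex}
Let $\af$ be an action of a finite group $G$ on a separable $C^*$-algebra $A$, and set $F = F_{\infty}(A)$.
\begin{enumerate}
\item\label{I_Copy} For separable subalgebras $B, C \subseteq F$, there is a unital equivariant endomorphism $\theta$ of $F$ such that $\theta(B)$ commutes with $C$.
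\item\label{I_Approx} Let $X$ be a compact metrizable free $G$-space. If there is an asymptotically multiplicative sequence of equivariant unital completely positive maps $\psi_m \colon C(X) \to F$, then $\af$ has the $X$-Rokhlin property.
\end{enumerate}
\end{lem}

\begin{proof}
For (\ref{I_Copy}), let the central sequences $(b^{(i)}_n)_n$ and $(c^{(i)}_n)_n$, for $i \in \N$, represent dense subsets of $B$ and $C$. Choose $m(n) \geq n$ such that $\| [b^{(i)}_{m(n)}, c^{(j)}_n] \| < 1/n$ for $i,j \leq n$. Let $\theta$ be induced by $(x_n)_n \mapsto (x_{m(n)})_n$.

For (\ref{I_Approx}), use the Choi--Effros theorem and averaging over $G$ to lift $\psi_m$ to a sequence of equivariant completely positive contractions $\psi_{m,n} \colon C(X) \to A$. For $a \in A$ and $f,f' \in C(X)$, we have $[\psi_{m,n}(f),a] \to 0$ and $\psi_{m,n}(1)a \to a$ as $n \to \infty$, and
\[
\limsup_{n} \| (\psi_{m,n}(ff') - \psi_{m,n}(f)\psi_{m,n}(f'))a \|
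\leq \| \psi_m(ff') - \psi_m(f)\psi_m(f') \| \, \|a\| .
\]
By separability, if $n(m)$ grows fast enough, then $(\psi_{m,n(m)})_m$ defines a unital equivariant homomorphism $C(X) \to F$.
\end{proof}

Real rank zero passes to hereditary subalgebras and to quotients. An algebra of real rank zero is generated by its projections, and projections in its quotients lift. See \cite{BP} for these facts. We also need the following cases of Zhang's Riesz decomposition theorem (\cite{Zha}) and of Brown's interpolation theorem (\cite{Bro}).

\begin{prp}\label{P_RR0}
Let $B$ be a unital $C^*$-algebra of real rank zero.
\begin{enumerate}
\item\label{I_Riesz} If $p,q \in B$ are projections and $p$ is in the ideal generated by $q$, then $p$ is a finite sum of mutually orthogonal projections $e_j$ with $e_j \precsim q$.
\item\label{I_Brown} Let $X$ be a compact metrizable space, let $\ph \colon C(X) \to B$ be a unital homomorphism, and let $Z \subseteq U \subseteq X$ with $Z$ closed and $U$ open. Then the hereditary subalgebra generated by $\ph(C_0(U))$ contains a projection $P$ such that $P\ph(f) = \ph(f)$ whenever $f$ vanishes off $Z$.
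\end{enumerate}
\end{prp}

The next result is Dadarlat's stable uniqueness theorem (\cite{Dad}; see also \cite{Lin}). The target is an arbitrary unital $C^*$-algebra.

\begin{thm}\label{T_Dad}
Let $X$ be a compact metrizable space, let $B$ be a unital $C^*$-algebra, and let $\psi_0, \psi_1 \colon C(X) \to B$ be unital homomorphisms with the same class in $KK(C(X),B)$. For every finite set $S \subseteq C(X)$ and every $\ep > 0$, there are $k \in \N$, points $x_1, \ldots, x_k \in X$, and a unitary $u \in M_{k+1}(B)$ such that for $f \in S$ we have
\[
\| u \diag(\psi_0(f), f(x_1), \ldots, f(x_k)) u^* - \diag(\psi_1(f), f(x_1), \ldots, f(x_k)) \| < \ep .
\]
\end{thm}

\begin{cor}\label{C_Sphere}
Let $d$ be odd, let $B$ be a unital $C^*$-algebra with $K_1(B) = 0$, and let $\psi \colon C(S^d) \to B$ be a unital homomorphism. For every finite set $S \subseteq C(S^d)$ and every $\ep > 0$, there are $x_1, \ldots, x_k \in S^d$ and a homomorphism $\omega \colon C(S^d) \to M_{k+1}(B)$ with finite dimensional range such that for $f \in S$ we have
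\[
\| \diag(\psi(f), f(x_1)1_B, \ldots, f(x_k)1_B) - \omega(f) \| < \ep .
\]
\end{cor}

\begin{proof}
Since $KK(C(S^d),B) \cong K_0(B) \oplus K_1(B)$, the class of $\psi$ is determined by $[\psi(1)]$. So it is the class of a point evaluation, and Theorem~\ref{T_Dad} applies.
\end{proof}

The AF hypothesis enters the proof of (\ref{Eq_Main}) only through the following lemma.

\begin{lem}\label{L_AF}
Let $A$ be an AF algebra and set $F = F_{\infty}(A)$. Then $F$ has real rank zero, and $K_1(pFp) = 0$ for every projection $p \in F$.
\end{lem}

\begin{proof}
Let $A_1 \subseteq A_2 \subseteq \cdots$ be finite dimensional subalgebras with dense union, and let $e_k$ be the unit of $A_k$. The algebra $C_k = e_k A e_k \cap A_k'$ is isomorphic to a finite direct sum of corners of $A$, so it is AF. Define $E_k \colon A \to C_k$ by $E_k(a) = \int_{U(A_k)} uau^* \, du$.

Let $B \subseteq F$ be a separable subalgebra. Write $B = \widetilde{B}/J$, with $\widetilde{B} \subseteq l^{\infty}(A)$ a separable algebra of central sequences. For fixed $k$ and for $x \in \widetilde{B}$ and $y \in J$, we have
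\[
\| E_k(x_n) - e_k x_n \| \to 0, \qquad \| [e_k, x_n] \| \to 0, \qquad \| e_k y_n \| \to 0
\]
as $n \to \infty$. By separability, these remain true with $k(n)$ in place of $k$, provided $k(n) \to \infty$ slowly enough. Set $Q = \prod_n C_{k(n)} / \bigoplus_n C_{k(n)}$. The inclusions $C_{k(n)} \subseteq A$ induce a unital homomorphism $\kappa \colon Q \to F$. The map $x \mapsto (E_{k(n)}(x_n))_n$ induces a homomorphism $\sigma \colon B \to Q$, and $\kappa \circ \sigma$ is the inclusion of $B$.

In a unital AF algebra, selfadjoint elements with finite spectrum are dense. So for $\ep > 0$, each selfadjoint element of $Q$ is within $\ep$ of one with spectrum in $\ep \Z$. Since $B$ was arbitrary, the same holds in $F$, and $F$ has real rank zero.

Now let $u \in M_m(pFp)$ be unitary, and choose $B$ to contain $p$ and the entries of $u$. Lift $\sigma(p)$ to projections $p_n \in C_{k(n)}$, and $\sigma(u)$ to unitaries $u_n$ in the AF algebras $M_m(p_n C_{k(n)} p_n)$. Each $u_n$ is within $1/n$ of $\exp(ih_n)$ for some selfadjoint $h_n$ with $\|h_n\| \leq \pi$. Therefore $\sigma(u)$ is an exponential, and so is $u$.
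\end{proof}

\section{Towers of projections}\label{Sec_Towers}

In this section $G$ is a finite group. Our goal is Proposition~\ref{P_Tower}, a form of the tracial Rokhlin property of \cite{Phi} in which the comparison takes place inside the central sequence algebra. A related result is Theorem B of \cite{GHS}, which derives the weak tracial Rokhlin property from finiteness of $\RD$ for certain simple algebras. The argument here does not use traces or simplicity.

\begin{dfn}
Let $\af$ be an action of $G$ on a $C^*$-algebra. A projection $q$ is \emph{wandering} if $q \af_g(q) = 0$ for all $g \neq 1$. In this case we write $\ov{q} = \sum_{g \in G} \af_g(q)$.
\end{dfn}

\begin{rmk}\label{R_Stack}
Suppose $w_1, \ldots, w_n$ are wandering projections which lie in pairwise commuting invariant subalgebras of a unital algebra. Set $r_i = 1 - \ov{w_i}$. Then the projections $r_1 \cdots r_{i-1} w_i$ are mutually orthogonal, their sum $w$ is wandering, and $1 - \ov{w} = r_1 \cdots r_n$.
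\end{rmk}

\begin{lem}\label{L_Lift}
Let $\af$ be an action of $G$ on a unital $C^*$-algebra $B$ of real rank zero. Let $J$ be an invariant ideal, and let $e \in J$ be an invariant projection. Then every wandering projection $p \in B/J$ lifts to a wandering projection orthogonal to $e$.
\end{lem}

\begin{proof}
Cutting down by $1-e$, we may assume $e = 0$. Lift $p$ to a positive contraction $a$. Then $a\af_g(a) \in J$ for $g \neq 1$. Take $u$ far enough along a quasicentral approximate identity of $J$ consisting of invariant elements, and set $x = (1-u)a(1-u)$. This is a positive lift of $p$ with $\| x \af_g(x) \| < 1/(4|G|)$ for $g \neq 1$.

The hereditary subalgebra generated by $(x - \frac12)_+$ maps onto $p(B/J)p$, so it contains a projection $q$ which lifts $p$. With $h(t) = 1/\max(t, \frac12)$, we have $q = q h(x) x$. Hence $\| q \af_g(q) \| < 1/|G|$ for $g \neq 1$.

Let $T$ be the row $(\af_g(q))_{g \in G}$. Then $T^*T$ is at distance less than $1$ from the projection $Q = \diag((\af_g(q))_{g \in G})$, so it is invertible in the corner given by $Q$. Thus the nonzero spectrum of the invariant element $s = TT^* = \sum_g \af_g(q)$ is bounded away from zero. Define $s^{-1/2} \in B$ by functional calculus, sending $0$ to $0$. The row $s^{-1/2}T$ is a partial isometry with initial projection $Q$. So the translates of $v = s^{-1/2}q$ are partial isometries with mutually orthogonal ranges. Since $s$ lifts $\ov{p}$, the wandering projection $vv^*$ lifts $p$.
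\end{proof}

For the rest of this section, $\af$ is an action of $G$ on a separable $C^*$-algebra $A$ which has the $X$-Rokhlin property for some compact metrizable free $G$-space $X$, and $F = F_{\infty}(A)$ is assumed to have real rank zero.

\begin{lem}\label{L_Full}
There is a wandering projection $q \in F$ such that $1 - \ov{q}$ is in the ideal generated by $q$.
\end{lem}

\begin{proof}
Call an ideal of $F$ \emph{good} if it is invariant and is generated, as an ideal, by one wandering projection. Suppose $J_1$ and $J_2$ are good, with wandering generators $q_1$ and $q_2$. By Lemma~\ref{L_Lift}, the image of $q_2$ in $F/J_1$ has a wandering lift $q_2'$ orthogonal to $\ov{q_1}$. Then $q_1 + q_2'$ is wandering and generates $J_1 + J_2$. So the good ideals form a directed family. Let $J_{\infty}$ be the closure of their union. Every projection in $J_{\infty}$ lies in a good ideal.

We first claim that the irreducible representations of $F$ which vanish on $J_{\infty}$ have bounded dimension. Let $\ph \colon C(X) \to F$ be a unital equivariant homomorphism. Choose a partition of unity $f_1, \ldots, f_L$ on $X$ such that the support of each $f_l$ lies in an open set with pairwise disjoint translates. Proposition~\ref{P_RR0}(\ref{I_Brown}) gives wandering projections $p_l$ with $p_l \ph(f_l) = \ph(f_l)$. Let $\pi$ be an irreducible representation of dimension at least $L|G|$. The ranges of the $\pi(p_l)$ span the representation space, so some $\pi(p_l)$ has rank at least $|G|$.

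By the Kadison transitivity theorem and projectivity of the cone over a matrix algebra (\cite{Lor}), there is a homomorphism $C_0((0,1]) \otimes M_{|G|} \to p_l F p_l$ whose composition with $\pi$ is nonzero. The hereditary subalgebra generated by the image of one diagonal corner contains a projection which is not in $\ker(\pi)$. Moving it to the other diagonal corners gives mutually orthogonal equivalent projections $s_h \leq p_l$, for $h \in G$, with $\pi(s_h) \neq 0$. The projections $\af_g(s_h)$, for $g,h \in G$, are mutually orthogonal, so $s = \sum_{h} \af_h(s_h)$ is wandering. The ideal generated by $s$ is the ideal generated by all translates of $s_1$. It is therefore good, and $\pi$ does not vanish on it. This proves the claim.

We next claim that there is a wandering projection $w$ with $1 - \ov{w} \in J_{\infty}$. Let $I$ be the ideal generated by the commutators in $F$. Then $F/I \cong C(\Omega)$, where $\Omega$ is a totally disconnected compact Hausdorff space, possibly empty. It maps equivariantly to $X$, so $G$ acts freely on it. Hence $\Omega$ is covered by finitely many clopen sets $W_i$, each with pairwise disjoint translates, and $\bigcup_i \bigl( W_i \smallsetminus \bigcup_{j<i} GW_j \bigr)$ is a clopen fundamental domain. By Lemma~\ref{L_Lift}, there is a wandering projection $w_0 \in F$ such that $r_0 = 1 - \ov{w_0}$ is in $I$. Choose a separable invariant unital subalgebra $B \subseteq F$ containing $w_0$, so large that $r_0$ is in the commutator ideal of $B$. Then every character of $B$ vanishes on $r_0$.

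Fix $n$ with $2^n \geq L|G|$. By Lemma~\ref{L_Reindex}(\ref{I_Copy}), there are unital equivariant endomorphisms $\theta_1, \ldots, \theta_n$ of $F$ such that the algebras $\theta_i(B)$ commute pairwise. Remark~\ref{R_Stack} gives a wandering projection $w$ with $1 - \ov{w} = \theta_1(r_0) \cdots \theta_n(r_0)$. A finite dimensional irreducible representation of the algebra generated by the $\theta_i(B)$ is a tensor product of $n$ irreducible representations of $B$. If its dimension is less than $2^n$, then one factor is a character, so it vanishes on $1 - \ov{w}$. Thus every representation of $F$ of dimension less than $2^n$ vanishes on $1 - \ov{w}$. By the first claim, $1 - \ov{w} \in J_{\infty}$.

To finish, choose a good ideal $J$ containing $1 - \ov{w}$, with wandering generator $q'$. Lift the image of $w$ in $F/J$ to a wandering projection $w'$ orthogonal to $\ov{q'}$. Then $q = q' + w'$ is wandering, $1 - \ov{q} \in J$, and $J$ is contained in the ideal generated by $q$.
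\end{proof}

The combinatorial step in the next proof is the folklore strategy for the hat guessing game with $N$ players and $N$ colors.

\begin{prp}\label{P_Tower}
For every $k \in \N$ there are mutually orthogonal projections $q_1, \ldots, q_k \in F$ with wandering sum, such that $r = 1 - \sum_{m=1}^k \ov{q_m}$ satisfies $r \precsim q_m$ in $F$ for $m = 1, \ldots, k$.
\end{prp}

\begin{proof}
Take $q$ as in Lemma~\ref{L_Full}, and set $r_0 = 1 - \ov{q}$. By Proposition~\ref{P_RR0}(\ref{I_Riesz}), we can write $r_0$ as an orthogonal sum $e_1 + \cdots + e_N$ of projections, with $e_j = u_j^* u_j$ and $u_j u_j^* \leq q$. Let $B$ be a separable invariant subalgebra containing $q$ and the $u_j$. Choose unital equivariant endomorphisms $\theta_1, \ldots, \theta_{kN}$ of $F$ such that the algebras $\theta_l(B)$ commute pairwise, and write $x^{(l)} = \theta_l(x)$. Define
\[
t_l = r_0^{(1)} \cdots r_0^{(l-1)} q^{(l)}, \qquad
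L_m = \{ (m-1)N+1, \ldots, mN \}, \qquad
q_m = \sum_{l \in L_m} t_l .
\]
By Remark~\ref{R_Stack}, the $t_l$ are mutually orthogonal, their sum is wandering, and $r = r_0^{(1)} \cdots r_0^{(kN)}$.

Fix $m$. For $j = (j_l)_l \in \{1, \ldots, N\}^{kN}$, let $i = i(j)$ be the element of $L_m$ which is congruent to $\sum_l j_l$ modulo $N$. Set
\[
v_j = u_{j_i}^{(i)} \prod_{l \neq i} e_{j_l}^{(l)} .
\]
This is a partial isometry with initial projection $\prod_l e_{j_l}^{(l)}$. These initial projections are mutually orthogonal and add up to $r$. Also
\[
v_j v_j^* \leq q^{(i)} \prod_{l \neq i} e_{j_l}^{(l)} \leq t_i \leq q_m .
\]
Let $j \neq j'$. If $i(j) \neq i(j')$, then $v_j$ and $v_{j'}$ have orthogonal ranges because $t_{i(j)} t_{i(j')} = 0$. If $i(j) = i(j') = i$, then the coordinate sums of $j$ and $j'$ are congruent, so $j$ and $j'$ cannot differ in position $i$ alone. Thus $j_l \neq j_l'$ for some $l \neq i$, and the ranges are again orthogonal. So $\sum_j v_j$ implements $r \precsim q_m$.
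\end{proof}

\section{Odd values}\label{Sec_Odd}

Until Theorem~\ref{T_Even}, we fix an action $\af$ of a finite group $G$ on a separable $C^*$-algebra $A$. We assume that $F = F_{\infty}(A)$ has real rank zero and that $K_1(pFp) = 0$ for all projections $p \in F$.

\begin{lem}\label{L_Cell}
Let $X$ be a compact metrizable free $G$-space such that $\af$ has the $X$-Rokhlin property. Let $U \subseteq X$ be an open set with pairwise disjoint translates which is identified with $\R^d$ for some odd $d$, and let $V \subseteq U$ be an open ball of finite radius. For every finite set $S \subseteq C_0(V)$ and every $\ep > 0$, there are
\begin{enumerate}
\item a unital equivariant homomorphism $\Phi \colon C(X) \to F$,
\item a wandering projection $W \in F$,
\item a homomorphism $\omega \colon C_0(V) \to WFW$ with finite dimensional range,
\end{enumerate}
such that $\| \Phi(f) - \omega(f) \| < \ep$ for all $f \in S$.
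\end{lem}

\begin{proof}
Let $\ph \colon C(X) \to F$ be a unital equivariant homomorphism. By Proposition~\ref{P_RR0}(\ref{I_Brown}), the hereditary subalgebra generated by $\ph(C_0(U))$ contains a projection $P$ which acts as a unit on $\ph(C_0(V))$. It is wandering because the translates of $U$ are disjoint. If $P = 0$, take $\Phi = \ph$, $W = 0$, and $\omega = 0$. Otherwise, extend $\ph|_{C_0(V)}$ to a unital homomorphism $\psi \colon C(V^+) \to PFP$, where $V^+ \cong S^d$ is the one point compactification.

Corollary~\ref{C_Sphere} gives points $x_1, \ldots, x_k \in V^+$ and a homomorphism $\omega_0 \colon C(V^+) \to M_{k+1}(PFP)$ with finite dimensional range such that
\begin{equation}\label{Eq_Stable}
\| \diag(\ph(f), f(x_1)P, \ldots, f(x_k)P) - \omega_0(f) \| < \ep \qquad \mbox{for } f \in S .
\end{equation}
If some $x_i$ is the point at infinity, replace it by a point of $U \smallsetminus V$. Then (\ref{Eq_Stable}) still holds, and all $x_i$ are in $U$. Let $C \subseteq PFP$ be the separable subalgebra generated by the range of $\psi$ and the matrix entries of the range of $\omega_0$.

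Take $q_1, \ldots, q_k$ and $r$ as in Proposition~\ref{P_Tower}, and choose $v_1, \ldots, v_k \in F$ with $v_i^* v_i = r$ and $v_i v_i^* \leq q_i$. By Lemma~\ref{L_Reindex}(\ref{I_Copy}), we may assume that these elements and all their translates commute with $C$ and with $\ph(C(X))$. Since $r$ is invariant, the formula
\[
\Phi(f) = r \ph(f) + \sum_{i=1}^k \sum_{g \in G} f(g x_i) \af_g(q_i)
\]
defines a unital equivariant homomorphism $\Phi \colon C(X) \to F$.

Set $v_0 = r$. Then $v_i^* v_j = \delta_{i,j} r$ for $i,j = 0, \ldots, k$, so there is a homomorphism
\[
\iota \colon M_{k+1}(C) \to F, \qquad \iota\bigl( (a_{i,j})_{i,j} \bigr) = \sum_{i,j=0}^k a_{i,j} v_i v_j^* .
\]
For $i = 1, \ldots, k$, set $q_i' = q_i - P v_i v_i^*$. The projections $\iota(1), q_1', \ldots, q_k'$ are mutually orthogonal, and their sum is $W = Pr + \sum_{i=1}^k q_i$. This projection is wandering, because $Pr$ and $\sum_i q_i$ are wandering and lie under the invariant projections $r$ and $1-r$. For $f \in C_0(V)$, define
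\[
\omega(f) = \iota(\omega_0(f)) + \sum_{i=1}^k f(x_i) q_i' .
\]
This is a homomorphism to $WFW$ with finite dimensional range. For such $f$ we have $f(gx_i) = 0$ when $g \neq 1$, so
\[
\Phi(f) = \iota\bigl( \diag(\ph(f), f(x_1)P, \ldots, f(x_k)P) \bigr) + \sum_{i=1}^k f(x_i) q_i' .
\]
The estimate now follows from (\ref{Eq_Stable}).
\end{proof}

\begin{prp}\label{P_Remove}
Let $X$ be a finite simplicial complex with a simplicial action of $G$ which permutes the simplices freely. Let $U$ be the interior of a maximal simplex of odd dimension $d$, and set $Y = X \smallsetminus GU$. If $\af$ has the $X$-Rokhlin property, then $\af$ has the $Y$-Rokhlin property.
\end{prp}

\begin{proof}
Identify the open set $U$ with $\R^d$. Let $Z$ be the closed ball of radius $1$ and let $V$ be the open ball of radius $2$, both centered at $0$. By Lemma~\ref{L_Cell}, there are unital equivariant homomorphisms $\Phi_n \colon C(X) \to F$, wandering projections $W_n$, and homomorphisms $\omega_n \colon C_0(V) \to W_n F W_n$ with finite dimensional range, such that $\| \Phi_n(f) - \omega_n(f) \| \to 0$ for all $f \in C_0(V)$.

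Write $\omega_n(f) = \sum_j f(z_{n,j}) p_{n,j}$, a finite sum with $z_{n,j} \in V$ and with mutually orthogonal projections $p_{n,j} \leq W_n$. Let $p_n$ be the sum of those $p_{n,j}$ for which $z_{n,j} \in Z$. It is wandering. Set $e_n = 1 - \ov{p_n}$. We claim:
\begin{enumerate}
\item\label{I_Comm} $\| [e_n, \Phi_n(f)] \| \to 0$ for all $f \in C(X)$.
\item\label{I_Hole} $\| e_n \Phi_n(f) \| \to 0$ for all $f \in C(X)$ which vanish off $GZ$.
\end{enumerate}
Write $\approx$ when the norm of the difference tends to zero. Choose $b \in C_0(V)$ equal to $1$ on $Z$. For $f \in C(X)$,
\[
p_n \Phi_n(f) = p_n \omega_n(b) \Phi_n(f) \approx p_n \Phi_n(bf) \approx p_n \omega_n(bf) .
\]
In the same way, $\Phi_n(f) p_n \approx \omega_n(bf) p_n = p_n \omega_n(bf)$. Applying this to the translates of $f$ and using equivariance gives (\ref{I_Comm}). If $f$ vanishes off $Z$, then $e_n \Phi_n(f) \approx e_n \omega_n(f) = 0$. A function which vanishes off $GZ$ is a sum of translates of such functions, and $e_n$ is invariant, so (\ref{I_Hole}) follows.

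Radial projection in the simplex and in its translates gives an equivariant retraction $\rho \colon X \smallsetminus G \cdot 0 \to Y$. Choose an invariant continuous function $c \colon X \to [0,1]$ which is $1$ near $G \cdot 0$ and vanishes off $GZ$. Fix $y \in Y$. The formula
\[
\Lambda(f) = (1-c) \cdot (f \circ \rho) + c \cdot \frac{1}{|G|} \sum_{g \in G} f(gy)
\]
defines an equivariant unital completely positive map $\Lambda \colon C(Y) \to C(X)$, and $\Lambda(ff') - \Lambda(f)\Lambda(f')$ vanishes off $GZ$ for all $f,f' \in C(Y)$. Define $\psi_n \colon C(Y) \to F$ by
\[
\psi_n(f) = e_n \Phi_n(\Lambda(f)) e_n + \sum_{g \in G} f(gy) \af_g(p_n) .
\]
These maps are equivariant, unital, and completely positive. By (\ref{I_Comm}) and (\ref{I_Hole}), they are asymptotically multiplicative. Now apply Lemma~\ref{L_Reindex}(\ref{I_Approx}).
\end{proof}

\begin{thm}\label{T_Even}
Let $\af$ be an action of a finite group $G$ on an AF algebra $A$. Then $\RD(\af)$ is even or infinite. More generally, this holds whenever $A$ is separable, $F_{\infty}(A)$ has real rank zero, and $K_1(p F_{\infty}(A) p) = 0$ for all projections $p \in F_{\infty}(A)$.
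\end{thm}

\begin{proof}
By Lemma~\ref{L_AF}, it is enough to prove the second statement. Suppose $d$ is odd and $\RD(\af) \leq d$, so that $\af$ has the $G^{\star(d+1)}$-Rokhlin property. Use Proposition~\ref{P_Remove} to remove the orbits of open $d$-simplices one at a time. We find that $\af$ has the $Y$-Rokhlin property for the $(d-1)$-skeleton $Y$ of $G^{\star(d+1)}$. Since $G^{\star d}$ is $(d-2)$-connected, there is an equivariant map $Y \to G^{\star d}$. By Lemma~\ref{L_Join}, $\RD(\af) \leq d-1$.
\end{proof}

The case $d = 1$ strengthens the observation about torsion in \cite[Example 4.28]{GHS}.

\begin{cor}
Let $\af$ be an action of a finite group $G$ on a unital AF algebra $A$ with $\RD(\af) \leq 1$. Then $\af$ has the Rokhlin property, and $A \rtimes_{\af} G$ is AF.
\end{cor}

\begin{proof}
Combine Theorem~\ref{T_Even} with \cite[Theorem 2.2]{Phi}, according to which crossed products of unital AF algebras by finite group actions with the Rokhlin property are AF.
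\end{proof}

\section{Constructions}\label{Sec_Exs}

As in \cite{HP}, whose construction is modeled on \cite{Goo}, our examples are direct limits with diagonal connecting maps over a free $G$-space. To get exact values, we use the join for every compact Lie group. Point evaluations cannot be made equivariant when $G$ has positive dimension, and the next lemma replaces them.

\begin{lem}\label{L_Maps}
Let $G$ be a compact Lie group, let $d \in \Nz$, and let $\mu$ be an invariant Borel probability measure on $X = G^{\star(d+1)}$. For every finite set $S \subseteq C(X)$ and every $\ep > 0$, there are equivariant continuous maps $h_1, \ldots, h_n \colon X \to X$ and positive numbers $c_1, \ldots, c_n$ with sum $1$, such that $\| \sum_i c_i \, f \circ h_i - \mu(f) \| < \ep$ for all $f \in S$.
\end{lem}

\begin{proof}
The tuples $( \sum_i c_i \, f \circ h_i )_{f \in S}$ form a convex subset of $C(X)^S$. By the Hahn--Banach theorem, it is enough to prove the statement with the norm of $L^1(\nu)$ in place of the supremum norm, for an arbitrary finite positive Borel measure $\nu$ on $X$.

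Let $\delta > 0$. We claim that there are a closed set $Z \subseteq X$ with $\nu(X \smallsetminus Z) < \delta$ and a function $s \colon Z \to G$ with the following property: for every $y \in X$, there is an equivariant continuous map $h_y \colon X \to X$ such that $h_y(x) = s(x)y$ for all $x \in Z$.

Assume the claim. The translates of elements of $S$ form a compact set and $\mu$ is invariant, so there is a finitely supported probability measure $\sum_i c_i \delta_{y_i}$ with $| \sum_i c_i f(gy_i) - \mu(f) | < \delta$ for all $g \in G$ and $f \in S$. Then
\[
\Bigl\| \sum_i c_i \, f \circ h_{y_i} - \mu(f) \Bigr\|_{L^1(\nu)} \leq \delta \nu(X) + 2 \delta \|f\| ,
\]
which proves the lemma.

If $d = 0$, the claim holds with $Z = G$ and $s(x) = x$. Suppose $d \geq 1$, so that $X$ is path connected. For $i \neq j$, the sets $\{ t_i = a t_j > 0 \}$ are disjoint for distinct $a > 0$, so all but countably many of them are $\nu$-null. We can therefore choose $w_0, \ldots, w_d > 0$ such that $\{ w_i t_i = w_j t_j > 0 \}$ is $\nu$-null whenever $i \neq j$. For $x = \sum_i t_i g_i$, list the numbers $w_i t_i$ in nonincreasing order. Let $m(x)$ be the first, and let $\gamma(x)$ be the first minus the second. These functions are continuous and invariant, $m > 0$ everywhere, and $\gamma > 0$ almost everywhere. Choose $\eta$ with $0 < \eta < \min_X m$ such that $Z = \{ \gamma \geq 2\eta \}$ satisfies $\nu(X \smallsetminus Z) < \delta$.

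Define $\kappa(x) = \sum_i t_i' g_i$, where the $t_i'$ are proportional to $(w_i t_i - m(x) + \eta)_+$ and have sum $1$. Since $t_i = 0$ implies $t_i' = 0$, this is a well defined equivariant continuous map $X \to X$. On $\{ \gamma \geq \eta \}$, the index $i(x)$ at which $w_i t_i$ is largest is locally constant, and $\kappa(x)$ is the point $s(x) = g_{i(x)}$ of the $i(x)$-th copy of $G$. Given $y$, choose paths $\zeta_i \colon [0,\infty) \to X$ such that $\zeta_i(0)$ is the identity in the $i$-th copy of $G$ and $\zeta_i(t) = y$ for $t \geq \eta$. Then
\[
h_y(x) =
\begin{cases}
\kappa(x) & \gamma(x) \leq \eta \\
s(x) \, \zeta_{i(x)}(\gamma(x) - \eta) & \gamma(x) \geq \eta
\end{cases}
\]
is as required.
\end{proof}

For a finite group, making the $K$-theory divisible by the order of the group would destroy the lower bounds we use. To treat all groups at once, we therefore replace matrix algebras by the simple unital AF algebra $D$ whose ordered $K_0$-group is $\Z + \sqrt{2}\,\Z \subseteq \R$, with $[1_D] = 1$. It has a unique trace $\tau_D$. For each $m$ there is a group homomorphism $K_0(D^{\otimes m}) \to \Z$ which sends $[1]$ to $1$. All groups act trivially on $D$.

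\begin{prp}\label{P_Model}
Let $G$ be a compact Lie group, let $d \in \Nz$, and set $X = G^{\star(d+1)}$. There are injective unital equivariant homomorphisms
\[
C(X) \longrightarrow C(X) \otimes D \longrightarrow C(X) \otimes D^{\otimes 2} \longrightarrow \cdots
\]
whose direct limit $A_{G,d}$ is a simple AH algebra with no dimension growth and with unique trace.
\end{prp}

\begin{proof}
Fix an invariant probability measure $\mu$ on $X$ with full support, a dense sequence $f_0, f_1, \ldots$ in $C(X)$, and unital finite dimensional subalgebras $D_1 \subseteq D_2 \subseteq \cdots$ with dense union in $D$. Set $A_m = C(X) \otimes D^{\otimes m}$. The connecting maps will have the form
\[
\ph_m \colon A_m \to A_{m+1}, \qquad \ph_m(f \otimes a) = \sum_i (f \circ h_{m,i}) \otimes a \otimes e_{m,i} .
\]
Here the $h_{m,i}$ are finitely many equivariant continuous maps $X \to X$, one of which is the identity, and the $e_{m,i} \in \bigcup_n D_n$ are nonzero projections with sum $1$. Set $T_m f = \sum_i \tau_D(e_{m,i}) \, f \circ h_{m,i}$. We choose these data inductively so that
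\[
\| T_m f - \mu(f) \| < 2^{-m}
\]
whenever $f = T_{m-1} \cdots T_l f_j$ with $j,l \leq m$. (For $l = m$ this means $f = f_j$.) This is possible by Lemma~\ref{L_Maps}, since the identity can be included with small weight, and since $K_0(D)$ is dense in $\R$. It follows that for every $f \in C(X)$ and every $l$, we have $T_m f \to \mu(f)$ uniformly, and the distance from $T_m \cdots T_l f$ to the constants tends to zero as $m \to \infty$.

Let $E_m = \id \otimes \tau_D^{\otimes m} \colon A_m \to C(X)$. Then $E_{m+1} \circ \ph_m = T_m \circ E_m$, and every tracial state on $A_m$ is the composition of $E_m$ with a state. So the value at $a \in A_l$ of any tracial state of the limit is the value of a state at $T_m \cdots T_l E_l(a)$. Letting $m \to \infty$ shows that the trace is unique.

Let $a \in A_l$ be positive and nonzero, and set $f = E_l(a)$. Then $\mu(f) > 0$, so $T_m f$ is strictly positive for some $m > l$. Since the identity map occurs at each step, $T_{m-1} \cdots T_l f$ dominates a positive multiple of $f$. Hence $T_m \cdots T_l f$ is strictly positive. So the image of $a$ in $A_{m+1}$ vanishes at no point of $X$, and it is full because $D^{\otimes (m+1)}$ is simple. Thus the limit is simple.

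Finally, if $n(m)$ increases fast enough, then the subalgebras $C(X) \otimes D_{n(m)}^{\otimes m}$ form a subsystem with the same limit.
\end{proof}

We turn to the lower bound. For finite groups we use the Euler class in the $K$-theory of lens spaces, as in classical proofs of Borsuk--Ulam type theorems. Each power of this class accounts for two dimensions, whereas in \cite{HP} each power of $I(G)$ accounts for one.

\begin{prp}\label{P_Lower}
Let $G$ be a nontrivial compact Lie group, let $d \in \N$, and set $X = G^{\star(d+1)}$. Let $(A,\af)$ be the direct limit of a sequence of separable unital $G$-algebras $B_n$, with unital equivariant connecting maps. Suppose each $B_n$ has a unital equivariant homomorphism to $C(X) \otimes D^{\otimes m}$ for some $m$. Then $\RD(\af) \geq d$.
\end{prp}

\begin{proof}
For a closed subgroup $H \subseteq G$, we have
\[
K_0^H(C(X) \otimes D^{\otimes m}) \cong K_H^0(X) \otimes K_0(D^{\otimes m}),
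\]
because $D^{\otimes m}$ is AF and carries the trivial action. A homomorphism $K_0(D^{\otimes m}) \to \Z$ which sends $[1]$ to $1$ therefore gives an $R(H)$-module map
\begin{equation}\label{Eq_Slice}
K_0^H(C(X) \otimes D^{\otimes m}) \to K_H^0(X), \qquad [1] \mapsto [1] .
\end{equation}

\emph{Case 1: $G$ is finite.} Let $H$ be a subgroup of prime order $p$, let $\chi$ be a faithful character of $H$, and set $\lambda = 1 - \chi \in R(H)$. Let $H$ act on $S^{2n-1} \subseteq \C^n$ through $\chi$. By \cite[Section 2.7]{Ati},
\[
K_H^0(S^{2n-1}) \cong R(H)/\lambda^n R(H) .
\]
For an $H$-algebra $B$, let $\Ind \colon K_0(B) \to K_0^H(B) \cong K_0(B \rtimes H)$ be induced by the inclusion of $B$ in $B \rtimes H$. It is natural, and it is compatible with (\ref{Eq_Slice}). It is surjective when $B = C_0(H \times W)$ for a space $W$ with trivial action. For unital $B$ it sends $[1]$ to $[l^2(H)] \cdot [1]$.

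Set $k = \lfloor d/2 \rfloor$, and consider the following conditions on a unital $H$-algebra $B$:
\begin{enumerate}
\item[(a)] $\lambda^k [1] = 0$ in $K_0^H(B)$.
\item[(b)] $\lambda^k [1] \in \Ind(K_0(B))$.
\end{enumerate}
Each passes from the domain to the codomain of a unital equivariant homomorphism. Each is witnessed by finitely many projections and partial isometries, so it passes from $A_{\infty}$ to $A$, and from $A$ to some $B_n$. By (\ref{Eq_Slice}), each passes from $C(X) \otimes D^{\otimes m}$ to $C(X)$. Now suppose $\RD(\af) \leq d-1$, and set $E = G^{\star d}$. There is a unital equivariant homomorphism $C(E) \to A_{\infty}$. So if either condition holds for $C(E)$, then it holds for $C(X)$.

Suppose $d = 2k$. Then $E$ has dimension $2k-1$, so it maps $H$-equivariantly to $S^{2k-1}$. Thus (a) holds for $C(E)$, and hence for $C(X)$. The $2k$-dimensional complex
\[
Y = S^{2k-1} \star H \subseteq S^{2k-1} \star S^1 = S^{2k+1}
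\]
maps equivariantly to $X$, since $X$ is $(2k-1)$-connected. So (a) holds for $C(Y)$. The complement of $Y$ in $S^{2k+1}$ is $H \times \R^{2k+1}$, whose $K_H^0$-group is zero. Therefore restriction from $K_H^0(S^{2k+1})$ to $K_H^0(Y)$ is injective, and $\lambda^k \in \lambda^{k+1} R(H)$.

Suppose $d = 2k+1$. The $(2k-1)$-skeleton $E'$ of $E$ maps equivariantly to $S^{2k-1}$. (Both spaces are empty if $k = 0$.) So $\lambda^k [1] \in K_H^0(E)$ comes from $K_H^0(E \smallsetminus E')$. The space $E \smallsetminus E'$ is a disjoint union of freely permuted open cells, so $\Ind$ is surjective for it. Thus (b) holds for $C(E)$, and hence for $C(X)$. Since $X$ is $2k$-connected, $S^{2k+1}$ maps equivariantly to $X$, and (b) holds for $C(S^{2k+1})$. As $K^0(S^{2k+1}) = \Z \cdot [1]$, we get $\lambda^k \in \lambda^{k+1} R(H) + \Z \cdot [l^2(H)]$.

For either parity, evaluate characters at a generator of $H$. This sends $\chi$ to a primitive $p$-th root of unity $\zeta$, and $[l^2(H)]$ to $0$. So $(1-\zeta)^k \in (1-\zeta)^{k+1} \Z[\zeta]$, and $1 - \zeta$ is a unit of $\Z[\zeta]$. This is a contradiction, since its norm is $p$.

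\emph{Case 2: $\dim(G) > 0$.} Let $G_0$ be the identity component. There are $G_0$-equivariant maps in both directions between $G$ and $G_0$, and hence between $G^{\star n}$ and $G_0^{\star n}$ for all $n$. So restriction to $G_0$ preserves the hypothesis and does not increase $\RD$. We may thus assume that $G$ is connected.

By \cite[Corollary 2.8]{HP}, if $I(G)^d K_*^G(A) \neq 0$ then $\RD(\af) \geq d$. By (\ref{Eq_Slice}) and continuity of equivariant $K$-theory, it is therefore enough to find $\xi \in I(G)$ with $\xi^d [1] \neq 0$ in $K_G^0(X) \cong K^0(X/G)$.

If $G$ has a nontrivial one dimensional representation, let $V$ be one, and set $l = 1$. Otherwise, let $V$ be any nontrivial irreducible representation, and set $l = 2$. In the second case $\det(V)$ is trivial, and $G$ is semisimple, so that $H^1(G;\Q) = H^2(G;\Q) = 0$. Set $\xi = [V] - \dim(V)$. In both cases, the Chern character of the associated virtual bundle over $BG$ vanishes in degrees less than $2l$. Let $y$ be its component in $H^{2l}(BG;\Q)$. Choose a circle in $G$ on which $V$ is nontrivial, with weights $a_j$. The restriction of $y$ to $H^*(BS^1;\Q) = \Q[t]$ is $\frac{1}{l!} \sum_j a_j^l \, t^l$, which is nonzero. So $y^d \neq 0$.

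The reduced rational cohomology of $G$ vanishes in degrees less than $2l-1$. Hence that of $X \simeq \Sigma^d G^{\wedge (d+1)}$ vanishes in degrees less than $2l(d+1) - 1$. The Serre spectral sequence of the homotopy fibration $X \to X/G \to BG$ then shows that $H^{2ld}(BG;\Q) \to H^{2ld}(X/G;\Q)$ is injective. So the Chern character of $\xi^d [1]$ is nonzero.
\end{proof}

\begin{prp}\label{P_Tensor}
Let $\mathcal{P}$ be a nonempty countable set of pairs $(G,d)$, with $G$ a nontrivial compact Lie group and $d \in \Nz$. Then $A = \bigotimes_{(G,d) \in \mathcal{P}} A_{G,d}$ is a simple unital AH algebra with no dimension growth, real rank zero, and unique trace. For every $(G,d) \in \mathcal{P}$, the set $\Val(A,G)$ contains $d$ and $\infty$.
\end{prp}

\begin{proof}
Simplicity and uniqueness of the trace pass to the tensor product. In each factor the matrix sizes tend to infinity while the space stays fixed. Taking sufficiently late stages of more and more factors therefore exhibits $A$ as an AH algebra with slow dimension growth. For a simple unital algebra of this kind, real rank zero is equivalent to separation of traces by projections (\cite{BDR}), so $A$ has real rank zero. By the reduction theorem (\cite[Theorem 3.2]{Dad3}, \cite{Gon}), $A$ can then be written as an AH algebra with spaces of dimension at most three.

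Fix $(G,d) \in \mathcal{P}$ and set $X = G^{\star(d+1)}$. Let $\af$ be the direct limit action on the factor $A_{G,d}$, tensored with the trivial action on all other factors. Then $(A,\af)$ is an equivariant direct limit of algebras $C(X \times W_n) \otimes D^{\otimes m_n}$, with $W_n$ a compact space with trivial action. The centers of these algebras contain unital equivariant copies of $C(X)$. Together these give a unital equivariant homomorphism $C(X) \to F_{\infty}^{(\af)}(A)$, so $\RD(\af) \leq d$. If $d \geq 1$, evaluation at a point of $W_n$ verifies the hypothesis of Proposition~\ref{P_Lower}. Thus $\RD(\af) = d$.

The trivial action has infinite dimension. Indeed, a unital equivariant homomorphism from $C(G^{\star n})$ to an algebra with trivial action would factor through the functions on the set of fixed points, which is empty.
\end{proof}

\begin{thm}\label{T_AF}
There is a simple unital AF algebra $A$ with unique trace such that, for every nontrivial finite group $G$,
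\[
\Val(A,G) = \{0,2,4,6,\ldots\} \cup \{\infty\} .
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{P_Tensor} to the pairs $(G,d)$ with $d$ even and with $G$ running through representatives of the isomorphism classes of nontrivial finite groups. By Theorem~\ref{T_Even}, it remains only to show that $A$ is AF.

Each space $G^{\star(d+1)}$ which occurs is homotopy equivalent to a finite complex with only even dimensional cells, and so is any finite product of these spaces. Hence $K_1(A) = 0$ and $K_0(A)$ is torsion free. As for any simple unital AH algebra with no dimension growth and real rank zero, $K_0(A)$ is a simple weakly unperforated ordered group with Riesz interpolation (see \cite[Chapter 3]{Ror}). Being torsion free, it is unperforated. By \cite{EHS}, there is a simple unital AF algebra with the same scaled ordered $K$-theory as $A$. This invariant classifies simple unital AH algebras with slow dimension growth and real rank zero (\cite{EG}, \cite[Theorem 3.4]{Dad3}, \cite{Gon}). So $A$ is AF.
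\end{proof}

\begin{thm}\label{T_AH}
There is a simple unital AH algebra $A$ with no dimension growth, real rank zero, and unique trace such that, for every nontrivial compact Lie group $G$,
\[
\Val(A,G) = \Nz \cup \{\infty\} .
\]
\end{thm}

\begin{proof}
There are only countably many isomorphism classes of compact Lie groups. Apply Proposition~\ref{P_Tensor} to representatives of the nontrivial ones, with all $d \in \Nz$.
\end{proof}

\begin{rmk}
We also get the exact values for the examples of Hirshberg and Phillips. Let $G$ be a nontrivial finite group and let $k \geq 3$ be odd. The action built from $G^{\star k}$ in the proof of \cite[Theorem 3.3]{HP} has $\RD$ equal to $k-1$. The upper bound is Lemma~\ref{L_Join}. For the lower bound, the algebras in their direct system are $B(V) \otimes C(G^{\star k})$ with $V = (\C \oplus l^2(G))^{\otimes m}$. In the even case of Case 1 of the proof of Proposition~\ref{P_Lower}, replace (\ref{Eq_Slice}) by the stability isomorphism, which sends $[1]$ to $[V] \cdot [1]$. The character of $V$ takes the value $1$ at a generator of $H$, so the contradiction is the same.
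\end{rmk}

\end{document}
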